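\documentclass[letterpaper,12pt]{amsart}
\title[Bounded Markov degree up to five states]{The toric homogeneous Markov chain model has bounded Markov degree exactly up to five states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremNoNumber}{Theorem}
\newtheorem*{conjectureNoNumber}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{re}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{abstract}
We show that the three-state toric homogeneous Markov chain model has a square-free quadratic Gr\"obner basis for every length $T$, which strengthens a theorem of Nor\'en. With $S$ states, the Markov degree is bounded in $T$ if and only if $S\le 5$, and both the Markov degree and the Gr\"obner degree grow as $T^{S/2+O(1)}$. Haws, Mart\'in del Campo, Takemura and Yoshida had conjectured the values $S-1$ and $S$.
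\end{abstract}
\maketitle

\section{Introduction}
Fix a field and integers $S\ge 2$ and $T\ge 3$. Let $R_{S,T}$ be the polynomial ring with a variable $x_w$ for each word $w=i_1\ldots i_T$ on $[S]$ in which consecutive letters differ. The ideal $I_{S,T}$ of the \emph{$S$-state toric homogeneous Markov chain model} is the kernel of
\[R_{S,T}\rightarrow R_{S,2},\qquad x_{i_1\ldots i_T}\mapsto x_{i_1i_2}x_{i_2i_3}\cdots x_{i_{T-1}i_T}.\]
Its \emph{Markov degree} is the least $d$ such that it is generated in degrees at most $d$. Its \emph{Gr\"obner degree} is the least $d$ such that, for some term order, it has a Gr\"obner basis in degrees at most $d$.

Haws, Mart\'in del Campo, Takemura and Yoshida \cite{HMTY} proved that $I_{3,T}$ has Markov degree at most six. We give their conjecture in the form recorded in \cite{N}.

\begin{conjectureNoNumber}[\cite{HMTY}, \cite{HMY}]
If $S\ge3$, then the Markov and Gr\"obner degrees of $I_{S,T}$ are $S-1$ and $S$.
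\end{conjectureNoNumber}

\begin{theoremNoNumber}[Nor\'en \cite{N}]
The ideal $I_{3,T}$ has Markov degree two.
\end{theoremNoNumber}

Nor\'en also found a quadratic Gr\"obner basis of $I_{3,4}$ by computer, and an indispensable quartic in $I_{4,4}$, which contradicts the value $S-1$. Our first result gives a quadratic Gr\"obner basis for all lengths. Its proof does not use his theorem.

\medskip
\noindent{\bf Theorem \ref{thm:three}.} \emph{The ideal $I_{3,T}$ has a Gr\"obner basis of degree two with square-free initial ideal.}
\medskip

To our knowledge, the growth in $T$ had not been determined for any $S\ge4$. We bound it from both sides.

\medskip
\noindent{\bf Theorem \ref{thm:upper}.} \emph{For fixed $S\ge4$, the ideal $I_{S,T}$ has Markov degree $O(T^{\lfloor S/2\rfloor-2})$ and Gr\"obner degree $O(T^{\lfloor S/2\rfloor-1})$.}

\medskip
\noindent{\bf Theorem \ref{thm:lower}.} \emph{If $S\ge6$, then $I_{S,T}$ has Markov degree at least $2T-1$. If $S\ge34$ and $T\ge17$, then it has Markov degree at least $\lfloor (T-13)/2\rfloor^{\lfloor S/2\rfloor-15}$.}
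\medskip

Hence the Markov degree is bounded in $T$ exactly when $S\le5$, and it is $\Theta(T)$ for $S=6,7$. The Gr\"obner degree is at least the Markov degree, so for $S\ge6$ neither part of the conjecture can be repaired by another function of $S$. For both degrees the exponent of growth is $S/2$ up to an absolute constant.

Several of our tools are borrowed. State graphs are used in \cite{HMY}, and spins come from \cite{N}. Lemma~\ref{lemma:sort} is the sorting argument of Sturmfels \cite[Chapter 14]{St} and of Lam and Postnikov \cite{LP}. Preserving small linear relations by Diophantine approximation is an idea of Frank and Tardos \cite{FT}. The zero-sum argument in Theorem~\ref{thm:upper} follows Santos and Sturmfels \cite{SS}; see also \cite{KOT}. The lower bounds use combinatorial pure subrings \cite{OHH}. For variants of the model with two states, or with length three, Markov bases were found by Hara and Takemura \cite{HT}, \cite{TH}.

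\begin{re}
We do not determine the exact exponent for $S\ge8$. For $S=4,5$ we do not determine the largest Markov degree, or whether the Gr\"obner degree is bounded.
\end{re}

\section{State graphs, shapes and normal monomials}
Put $n=T-1$, and let $E$ be the set of directed edges $ij$ with $i,j\in[S]$ and $i\ne j$. The \emph{state graph} of a word is the vector in $\N^E$ counting its transitions, and we call such a vector a \emph{walk}. By Euler's theorem, $x\in\N^E$ is a walk if and only if its support is connected and its vector of out-degrees minus in-degrees is $0$ or of the form $e_i-e_j$. Walks have $n$ edges unless we say otherwise.

Variables with the same state graph differ by a linear form in $I_{S,T}$. Eliminating all but one of them affects neither the degrees in question nor square-freeness, so from now on the variables are the walks. A monomial is a multiset of walks, its \emph{factors}. Its \emph{fiber} consists of the monomials whose factors have the same sum, and the ideal is spanned by differences of monomials in a common fiber. Given a term order, the smallest monomial of each fiber is \emph{standard}, and the others span the initial ideal.

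A \emph{weight} is a real function on walks, extended to monomials by summing over the factors. A list of weights gives a term order: compare degrees, then the weights one after another, and break ties by a fixed term order.

For the rest of this section and in the next one, $S=3$ and $\{i,j,k\}=\{1,2,3\}$. Let $a_1,a_2,a_3$ count the edges $12,23,31$, and let $b_1,b_2,b_3$ count the edges $21,32,13$. The \emph{spins} $s_i$, the numbers of \emph{two-cycles} $c_i$, and the \emph{shape} $y$ of a walk are given by
\[s_i=a_i-b_i,\qquad c_i=\min(a_i,b_i),\qquad y_i=\frac{s_j+s_k-s_i}{2}=a_j+a_k+b_i-\frac n2.\]
Thus $s_i=s_i(y)=y_j+y_k$ and $a_i+b_i=2c_i+|s_i|$. Write $\sigma(y)=y_1+y_2+y_3$ and $\one=(1,1,1)$.

\begin{proposition}\label{prop:shape}
The shapes are the vectors $y\in(\Z+\frac n2)^3$ with $|y_i-y_j|\le1$ for all $i,j$ and $|\sigma(y)|\le \frac n2$. The walks of shape $y$ correspond bijectively to the vectors $c\in\N^3$ with coordinate sum $\frac n2-|\sigma(y)|$.
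\end{proposition}
\begin{proof}
Any two edges share a vertex, so supports are connected. At each vertex the out-degree minus the in-degree is a difference $s_j-s_i=y_i-y_j$. Euler's condition therefore says that $|y_i-y_j|\le1$ for all $i,j$. Then no two spins have opposite signs, so $\sum|s_i|=2|\sigma(y)|$, and the number of edges is $2\sum c_i+2|\sigma(y)|$. The walk is recovered by $a_i=c_i+\max(s_i,0)$ and $b_i=c_i+\max(-s_i,0)$.
\end{proof}

\begin{ex}
The word $12312132$ has $s=(1,0,0)$, $y=(-\frac12,\frac12,\frac12)$ and $c=(1,1,1)$.
\end{ex}

A shape is \emph{central} if it lies in $\{-\frac12,\frac12\}^3$, which requires $n$ to be odd. The other shapes are \emph{outer}. List the outer shapes as $\tau_1,\tau_2,\ldots$ with $|\sigma|$ weakly decreasing. Give each outer shape a \emph{preference}, which is an ordering of the indices $1,2,3$. The shapes $\pm(\frac12\one+e_i)$ must put $i$ last, and all other choices are free.

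Arrange the coordinates of a walk $x$ in the order $a_1,b_3,a_2,b_1,a_3,b_2$, and let $x(I)$ be the sum over an interval $I$ of consecutive positions. The first three intervals of length three have sums
\begin{equation}\label{eq:intervals}
\tfrac n2+y_3,\qquad \tfrac n2-y_2,\qquad \tfrac n2+y_1.
\end{equation}

\begin{definition}
Order the monomials by the following list of weights, where $[\,\cdot\,]$ denotes an indicator:
\begin{itemize}
\item[(W1)] $y_1^2+y_2^2+y_3^2$;
\item[(W2)] $[y=\tau_h]$, for $h=1,2,\ldots$;
\item[(W3)] $-c_i\,[y=\tau_h]$, for $h=1,2,\ldots$ and, for each $h$, with $i$ running through the preference of $\tau_h$;
\item[(W4)] $\sum_I x(I)^2$, summed over all intervals.
\end{itemize}
A monomial is \emph{normal} if all its quadratic divisors are standard. (The word has a different meaning in \cite{N}.)
\end{definition}

\section{Proof of the three-state theorem}
The four lemmas of this section show that a fiber has only one normal monomial.

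\begin{lemma}\label{lemma:lift}
Let two walks have shapes $y,y'$, not both central. Let $z,z'$ be shapes with $z+z'=y+y'$ and $\|z-z'\|_\infty\le1$. Then there are two walks of shapes $z,z'$ with the same sum as the given ones.
\end{lemma}
\begin{proof}
The number
\[\Delta_i=|s_i(y)|+|s_i(y')|-|s_i(z)|-|s_i(z')|\]
is even. It suffices to show that $\Delta_i\ge0$ for each $i$, since by Proposition~\ref{prop:shape} the two-cycles $c+c'+\Delta/2$ can then be divided between $z$ and $z'$.

We have $|p|+|q|=\max(|p+q|,|p-q|)$ and $|s_i(z)-s_i(z')|\le2$. Hence $\Delta_i<0$ forces $s_i(y)=s_i(y')=0$, that is, $y_j=-y_k$ and $y'_j=-y'_k$. If $n$ is odd, then $\{y_j,y_k\}=\{y'_j,y'_k\}=\{-\frac12,\frac12\}$, so both shapes are central, which was excluded. If $n$ is even, then $y$ and $y'$ vanish in the coordinates $j$ and $k$. So do $z$ and $z'$, and $\Delta_i=0$.
\end{proof}

\begin{lemma}\label{lemma:close}
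Any two shapes $y,y'$ in a normal monomial satisfy $\|y-y'\|_\infty\le1$.
\end{lemma}
\begin{proof}
Suppose not. Then $y$ and $y'$ are not both central. Let $w=y+y'$, and let $O$ be the set of indices where $y-y'$ is odd. Put $z=(w+\epsilon)/2$ and $z'=(w-\epsilon)/2$, where $\epsilon$ is $\pm1$ on $O$ and zero elsewhere. If the signs can be chosen so that $z$ and $z'$ are shapes, then Lemma~\ref{lemma:lift} gives a quadratic move lowering (W1), a contradiction.

The integers $z_i-z_j$ and $z_i'-z_j'$ lie in $[-1,1]$ unless $|w_i-w_j|=2$ and $\epsilon_i=-\epsilon_j\ne0$. Also, $\sigma(z)$ and $\sigma(z')$ lie between $\sigma(y)$ and $\sigma(y')$ provided that
\begin{equation}\label{eq:between}
|\sigma(\epsilon)|\le|\sigma(y-y')|.
\end{equation}
Both sides of \eqref{eq:between} have the parity of $|O|$.

\textsc{Case A.} No $i,j\in O$ have $|w_i-w_j|=2$.

Choose the signs so that $|\sigma(\epsilon)|\le1$. Then \eqref{eq:between} holds by parity.

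\textsc{Case B.} Some $i,j\in O$ have $|w_i-w_j|=2$.

Choose all signs positive. Here $y_i-y_j=y_i'-y_j'=\pm1$, so $y_k\in\{y_i,y_j\}$ and $y'_k\in\{y'_i,y'_j\}$. Thus $y-y'$ has the same odd value at $i$ and $j$, and its value at $k$ differs from this by at most one. So $|\sigma(y-y')|\ge2$, and \eqref{eq:between} follows by parity because $|O|\le3$.
\end{proof}

\begin{lemma}\label{lemma:outer}
Let $u$ and $v$ be normal monomials in one fiber. For each outer shape, the factors of that shape in $u$ and in $v$ are equally many and have the same sum.
\end{lemma}
\begin{proof}
By a \emph{cube} we mean a set $\lambda\one+\{0,1\}^3$ with $\lambda\in\Z+\frac n2$. On a cube other than $\{-\frac12,\frac12\}^3$ the function $|\sigma|$ is affine. It divides the vertices into four levels, and only the lowest vertex can be central. We claim:
\begin{itemize}
\item[$(*)$] two shapes of a normal monomial that lie in one non-central cube are on equal or adjacent levels.
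\end{itemize}
Otherwise, exchange one coordinate between them so that the higher shape moves one level down and the lower one moves one level up. Lemma~\ref{lemma:lift} turns this into a move that keeps (W1) and lowers (W2).

By Lemma~\ref{lemma:close}, each coordinate $y_i$ takes at most two consecutive values on $u$. These values and their multiplicities are determined by their sum, so they are the same for $v$. Let $\lambda$ and $\mu$ be the smallest and largest coordinates of the shapes in $uv$. Then $\mu\le\lambda+2$.

\textsc{Case A.} $\mu\le\lambda+1$.

All shapes lie in one cube, and there is nothing to prove if it is central. Otherwise, by $(*)$ and the mean of $\sigma$, the shapes of $uv$ lie on two adjacent levels. These form a tetrahedron or an octahedron. The vertices of the tetrahedron are affinely independent, and the affine dependences of the octahedron are spanned by differences of its diagonals. So if $u$ and $v$ had different multisets of shapes, then $u$ would contain both ends of one diagonal and $v$ both ends of another. The two diagonals agree in (W1) and differ in (W2), so Lemma~\ref{lemma:lift} would contradict normality. Hence $u$ and $v$ have the same multiset of shapes.

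\textsc{Case B.} $\mu=\lambda+2$.

Put $J=(\lambda+1)\one$. The values $\lambda$ and $\mu$ never occur in the same coordinate or in the same shape. Therefore, for some $i$ and some choice of sign, each shape is either the apex $J\pm e_i$ or a vertex of the square
\[J\mp\{0,\ e_j,\ e_k,\ e_j+e_k\}.\]
The $i$th coordinate shows that the apex occurs equally often in $u$ and $v$. The square is a face of the cube $J\mp\{0,1\}^3$.

\textsc{Case B.1.} The cube is not central.

The only affine dependence of the square is the difference of its diagonals, and $(*)$ excludes one diagonal. Again $u$ and $v$ have the same multiset of shapes.

\textsc{Case B.2.} The cube is central.

The apex $\pm(\frac12\one+e_i)$ is the only outer shape. The spins $s_j=y_i+y_k$ and $s_k=y_i+y_j$ do not change sign on the five points. Hence the totals of $|s_j|$ and $|s_k|$, and with them the totals of $c_j$ and $c_k$, agree in $u$ and $v$. Note that $j$ and $k$ come first in the preference of the apex.

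It remains to compare two-cycles. In Cases A and B.1 all three totals of two-cycles agree. Let $\tau$ be the first outer shape that occurs. If a factor of shape $\tau$ could trade a two-cycle for one that it prefers, with a factor of another shape, then (W3) would drop. So the factors of shape $\tau$ together hold as many two-cycles of their first choice as supply and room allow, then as many as possible of their second choice, and the third choice fills the remaining room. In all three cases this determines their sum. Remove these factors and continue with the next outer shape.
\end{proof}

\begin{lemma}\label{lemma:sort}
Let $G$ be the set of walks of one outer shape, or the set of all walks of central shape. A normal monomial with all factors in $G$ is determined by the sum of its factors.
\end{lemma}
\begin{proof}
By \eqref{eq:intervals}, the set $G$ is cut out of $\Z^6$ by bounds on interval sums. Let $x,x'$ be two factors, with vectors of partial sums $X,X'$. Let $z,z'$ have the partial sums $\lceil (X+X')/2\rceil$ and $\lfloor (X+X')/2\rfloor$. For every interval,
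\[z(I)+z'(I)=x(I)+x'(I)\quad\text{and}\quad|z(I)-z'(I)|\le1.\]
So $z,z'\in G$, and replacing $x,x'$ by $z,z'$ keeps (W1)--(W3). It cannot lower (W4), which means that $|x(I)-x'(I)|\le1$ for all $I$. Hence $X-X'$ lies in $\{0,1\}^6$ or in $\{0,-1\}^6$.

Suppose that there are $g$ factors, and let $\Sigma$ be the total of their partial sum vectors. These vectors form a chain whose ends differ by at most one in each coordinate. Its $h$th element must be $\lfloor(\Sigma+(h-1,\ldots,h-1))/g\rfloor$.
\end{proof}

\begin{theorem}\label{thm:three}
The ideal $I_{3,T}$ has a Gr\"obner basis of degree two with square-free initial ideal.
\end{theorem}
\begin{proof}
Let $u,v$ be normal monomials in one fiber. By Lemma~\ref{lemma:outer}, their factors of each outer shape have the same sum, and hence so do their central factors. Lemma~\ref{lemma:sort} gives $u=v$. Standard monomials are normal, so the two notions coincide, and the initial ideal is generated by quadratic monomials.

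Let $x'x''\ne x^2$ lie in the fiber of $x^2$. By strict convexity it is larger in (W1), unless all three walks have the same shape. In that case (W1)--(W3) agree and it is larger in (W4). Thus every square is standard.
\end{proof}

\section{Proof of the upper bounds}
Fix $S\ge4$ and put $k=\lfloor S/2\rfloor$. Constants depend only on $S$. Finitely many values of $n$ do not affect the theorem, so we assume that $n$ exceeds a large constant.

Let $L=S!$. A \emph{block} is a simple directed cycle, repeated so as to have $L$ edges. Let $\beta$ be the number of different blocks. Decompose a walk $x$ into a simple path and simple cycles, and remove blocks for as long as a copy of each of these cycles remains. This gives
\[x=s+\sum_B z_BB,\]
where the \emph{skeleton} $s$ is a walk with the same support as $x$ and with at most $K_0=S+\beta L$ edges. In particular $\sum_Bz_B\ge n/(2L)$. Replacing the blocks by equally many others gives a walk whenever the new support is connected. We call this \emph{changing blocks}. A walk written in this way is \emph{pure} if all its blocks are equal, and \emph{mixed} otherwise.

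\begin{lemma}\label{lemma:gather}
By quadratic moves that exchange blocks between factors with the same skeleton, any monomial can be turned into one with at most $\beta$ mixed factors for each skeleton.
\end{lemma}
\begin{proof}
Fix a skeleton and a block $B$. If two mixed factors contain $B$, trade copies of $B$ in the first for other blocks of the second, until the first has no $B$ or the second is pure. Supports do not change. After repetitions at most one mixed factor contains $B$. Leave it alone from then on, and pass to the next block.
\end{proof}

For the next three lemmas, let $K$ be a constant and let
\[u=\prod_{\kappa\in U}x_\kappa^{a_\kappa},\qquad v=\prod_{\kappa\in V}x_\kappa^{a_\kappa}\]
be monomials of degree $d$ in one fiber, where $U$ and $V$ are disjoint index sets of size at most $K$. We want to replace a small fraction of $u$ by the same fraction of $v$, and to repair the rounding error by changing blocks.

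Write $x_\kappa=s_\kappa+\sum_B z_{\kappa B}B$, and let $\varepsilon_\kappa$ be $1$ on $U$ and $-1$ on $V$. Put $Z^U_B=\sum_{\kappa\in U}a_\kappa z_{\kappa B}$, define $Z_B^V$ in the same way, and put $Z_B=Z_B^U+Z_B^V$. The vector $P=(a_\kappa,Z_B^U,Z_B^V)$ has at most $D=2K+2\beta$ coordinates. For a vector $p=(\alpha_\kappa,\zeta_B^U,\zeta_B^V)$ of the same format define
\[\delta_B(p)=\sum_\kappa\varepsilon_\kappa\alpha_\kappa z_{\kappa B}-\zeta_B^U+\zeta_B^V.\]
The map $\delta$ is linear, $\delta(P)=0$, and $\|\delta(p)\|_1\le Dn\|p\|_\infty$.

Two graphs \emph{meet} if they share a vertex. Go through all the blocks in order of weakly decreasing $Z_B$, and call a block a \emph{root} if it meets no earlier root. Each block $B$ meets a root $C$ with $Z_C\ge Z_B$, and we put $B$ in the \emph{class} of one such root. There are at most $k$ classes. Every two-cycle meets a root, so the roots cover all vertices except possibly one.

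Set
\[R=4K\beta+1,\qquad M=2R,\qquad \eta=\frac{1}{4\beta LDK_0}.\]

\begin{lemma}\label{lemma:approx}
Given a positive integer $h$ and $e\ge0$ classes, there are a number $t$ and a vector $p$ with entries in $M\N$ such that $td$ is a positive multiple of $h$,
\[td=O(hn^e),\qquad\|p-tP\|_\infty<\eta,\]
and $\delta(p)$ has sum zero on each of the given classes.
\end{lemma}
\begin{proof}
For $q\in\N$ let $y_q=\lfloor qhP/d\rfloor$. Since $\delta(P)=0$, we have $\|\delta(y_q)\|_1\le Dn$. Record the sums of $\delta(y_q)$ on the given classes, and the half-open box of side $\eta/M$ that contains $qhP/d-y_q$. There are at most $Q=(2Dn+1)^e\lceil M/\eta\rceil^D$ records, so some $q<q'\le Q$ have the same one. Take $p=M(y_{q'}-y_q)$ and $t=M(q'-q)h/d$.
\end{proof}

We call such a pair $(t,p)$ an \emph{approximation} if $t\le\frac14$. Write $\delta=\delta(p)$ and $\zeta_B=\zeta_B^U+\zeta_B^V$. An index $\kappa$ is \emph{active} if $\alpha_\kappa>0$, and a block $B$ is \emph{active} if $\zeta_B>0$. Approximations have the following properties.
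\begin{itemize}
\item[(A1)] $\sum_U\alpha_\kappa=\sum_V\alpha_\kappa>0$ and $\sum_\kappa\varepsilon_\kappa\alpha_\kappa x_\kappa=\sum_B\delta_BB$. Counting edges gives $\sum_B\delta_B=0$.
\item[(A2)] $\|\delta\|_1\le n/(4\beta L)$, and $p\le P/2$ in each coordinate.
\item[(A3)] $\zeta_B\ge2\sum_{\kappa\text{ active}}z_{\kappa B}$. In particular $\delta$ is supported on active blocks.
\item[(A4)] The root of the class of an active block is active.
\end{itemize}
For (A1), note that $P$ satisfies the equations
\[\sum_\kappa\varepsilon_\kappa\alpha_\kappa=0,\qquad \sum_\kappa\varepsilon_\kappa\alpha_\kappa s_\kappa+\sum_B(\zeta_B^U-\zeta_B^V)B=0.\]
Their coefficients are integers of size at most $K_0$, and $DK_0\eta<1$, so the integer vector $p$ satisfies them too. Moreover $\sum_U\alpha_\kappa>td-D\eta>0$. Property (A2) follows from $\delta=\delta(p-tP)$ and $t\le\frac14$. If the sum $z$ in (A3) is positive, then $\zeta_B>tZ_B-2\eta\ge(M-\eta)z-2\eta\ge2z$. Finally, if $B$ is active and has root $C$, then $\zeta_C>tZ_B-2\eta>M-4\eta>0$.

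A \emph{component} is a connected component of the union of the active blocks. By (A4), the active blocks of a class lie in a single component. Put
\[w_0=u\prod_{\kappa\in U}x_\kappa^{-\alpha_\kappa}\prod_{\kappa\in V}x_\kappa^{\alpha_\kappa}.\]

\begin{lemma}\label{lemma:refill}
Suppose that an approximation satisfies one of these conditions.
\begin{itemize}
\item[(i)] The sum of $\delta$ over the blocks of each component is zero.
\item[(ii)] There are an active index $\kappa_0$, a block $B_0$ with $z_{\kappa_0B_0}\ge n/(2\beta L)$, and a root $C$ meeting $s_{\kappa_0}$, such that $\delta$ has sum $\rho>0$ on the class of $C$, sum $-\rho$ on the class of $B_0$, and sum zero on all other classes.
\end{itemize}
Then changing blocks in $w_0$ gives a monomial in the fiber of $u$ that shares a variable with $u$ and a variable with $v$.
\end{lemma}
\begin{proof}
By (A1) and (A2), the monomial $w_0$ has degree $d$ and contains at least $M$ copies of $x_\kappa$ for each active $\kappa$. To reach the fiber it suffices to change the number of copies of each block $B$ by $\delta_B$. The new number will be
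\[Z_B^U-\zeta_B^U+\zeta_B^V\ge\zeta_B.\]

Reserve one factor with an active index in $U$ and one with an active index in $V$. These two will not be changed. By (A3), the other factors are to hold at least $\zeta_B/2\ge R$ copies of each active $B$. Under (ii), \emph{open} an unreserved copy of $x_{\kappa_0}$. Apply Lemma~\ref{lemma:gather} to the factors that are neither reserved nor open. Among them, open all the mixed ones and, for each block, one pure factor containing it if there is one. At most $2K\beta+\beta+1\le R$ factors are open.

Move all active blocks of the open factors to a pool, and change the number of copies of $B$ in the pool by $\delta_B$. The pool then has at least $R$ copies of each active $B$. If a pure factor containing $B$ was opened, this holds because $n/(2L)-\|\delta\|_1\ge R$. If not, it holds because all copies of $B$ outside the reserved factors went to the pool.

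Each removed block leaves a vacancy, which we label by the component of the block. The skeleton of the factor meets that component. Under (ii) the root $C$ is active, by (A3) and (A4), and we give the label of $C$ to $\rho$ of the vacancies left by $B_0$ in the open copy of $x_{\kappa_0}$. There are enough of these by (A2). Now each component has as many vacancies as it has blocks in the pool.

Take an open factor and a component $\Gamma$ labelling some of its vacancies. List the active blocks of $\Gamma$ so that each meets the skeleton or an earlier block. Insert one copy of each, in this order, until the list or these vacancies run out. Doing so for all open factors and components uses at most $R$ copies of any block, and keeps supports connected. A factor that still has a vacancy labelled $\Gamma$ now contains all of $\Gamma$. So the rest of the pool can be put into vacancies with the right labels in any way.
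\end{proof}

\begin{lemma}\label{lemma:mix}
There is a constant $K_1$ with the following properties.
\begin{itemize}
\item[(a)] If $d>K_1n^{k-1}$, then the fiber contains monomials $w,w'$, each sharing a variable with $u$, such that $ww'$ arises from $uv$ by changing blocks.
\item[(b)] If $d>K_1n^{k-2}$, then the fiber contains a monomial that shares a variable with $u$ and a variable with $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $K_1$ so large that each use of Lemma~\ref{lemma:approx} below gives $t\le\frac14$. Interchanging $u$ and $v$ negates $\delta$, and preserves the classes and the active indices and blocks.

For (a), use Lemma~\ref{lemma:approx} with $h=1$ and all classes but one. By (A1), all class sums of $\delta$ vanish, so condition (i) holds for both $(u,v)$ and $(v,u)$. The two corresponding monomials $w_0$ have product $uv$, and Lemma~\ref{lemma:refill} gives $w$ and $w'$.

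For (b), first use Lemma~\ref{lemma:approx} with $h=1$ and $e=0$. This gives an approximation $(t_0,p_0)$ with $t_0d$ bounded.

\textsc{Case A.} No $s_\kappa$ with active index meets two roots.

For a root $C$, let $E_C$ be the set of edges whose ends lie on $C$ or at the uncovered vertex, if there is one. These sets are disjoint, and every edge of $E_C$ has an end on $C$. If $\kappa$ is active, then $x_\kappa$ meets exactly one root $C$ and is supported in $E_C$. Its blocks are active and belong to the class of $C$, so $C$ is active.

Let $\gamma=\sum\varepsilon_\kappa\alpha_\kappa x_\kappa=\sum\delta_BB$. The sum of $\gamma$ over $E_C$ is a multiple of $n$ of absolute value at most $L\|\delta\|_1<n$, so it is zero. Each edge in the support of $\gamma$ lies in an active block and in $E_C$ for an active root $C$, and hence in the component of $C$. Therefore $\gamma$ has sum zero on the edges of each component. This sum is $L$ times the sum of $\delta$ on the component, so condition (i) holds.

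\textsc{Case B.} Some $s_{\kappa_0}$ with active index meets two roots.

Let $B_0$ be a most frequent block of $x_{\kappa_0}$, so that $z_{\kappa_0B_0}\ge n/(2\beta L)$. Let $C$ be a root that meets $s_{\kappa_0}$ and is not the root of $B_0$. Use Lemma~\ref{lemma:approx} again, with $h=t_0d$ and with the at most $k-2$ classes containing neither $B_0$ nor $C$. Since $t\ge t_0$, the index $\kappa_0$ is still active. By (A1), the new $\delta$ has sums $\rho$ and $-\rho$ on the classes of $C$ and $B_0$. If $\rho=0$, then (i) holds. Otherwise (ii) holds, after interchanging $u$ and $v$ if $\rho<0$.
\end{proof}

\begin{theorem}\label{thm:upper}
For fixed $S\ge4$, the ideal $I_{S,T}$ has Markov degree $O(T^{\lfloor S/2\rfloor-2})$ and Gr\"obner degree $O(T^{\lfloor S/2\rfloor-1})$.
\end{theorem}
\begin{proof}
Let $u,v$ have degree $d\ge3$ and lie in one fiber. There are boundedly many skeletons, so after the quadratic moves of Lemma~\ref{lemma:gather} both monomials have boundedly many distinct variables. If $d>K_1n^{k-2}$, take $w$ from Lemma~\ref{lemma:mix}(b). Then $u-w$ and $w-v$ are multiples of binomials of lower degree in the ideal. This proves the first bound.

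For the second, let $\Lambda\subset\Z^E$ be the lattice generated by differences of blocks. The \emph{type} of a walk $x$ consists of its support and the coset $x+\Lambda$. It is determined by the skeleton, so there are boundedly many types. Changing blocks either keeps the type or enlarges the support. Order the monomials by these weights:
\begin{itemize}
\item[(1)] minus the number of distinct edges in the support;
\item[(2)] $[x\text{ has type }\theta]$, for each type $\theta$;
\item[(3)] $x_e\,[x\text{ has type }\theta]$, for each type $\theta$ and each edge $e$;
\item[(4)] $\sum_e x_e^2$.
\end{itemize}

We use two consequences of Dickson's lemma. First, there is a finite set $\mathcal G\subset\Lambda\setminus\{0\}$ such that each $g\in\Lambda$ is a sum of \emph{pieces} from $\mathcal G$ lying coordinatewise between $0$ and $g$. If $x$ and $y$ are walks of one type, then adding any subfamily of the pieces of $y-x$ to $x$ gives a walk of that type. Second, a zero-sum family of vectors from a fixed finite subset of $\Z^E$ splits into zero-sum subfamilies of bounded size.

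Let $u$ be a minimal generator of the initial ideal, of degree $d\ge3$, and let $v$ be the standard monomial of its fiber. By minimality,
\begin{itemize}
\item[$(**)$] no monomial of the fiber that is smaller than $u$ shares a variable with $u$.
\end{itemize}
Let $x,y$ be factors of the same type, both in $u$ or both in $v$. If $y-x$ had more than $|E|$ pieces, then some piece $g$ would share an edge with another. Replacing $x,y$ by $x+g,y-g$ would keep (1)--(3) and lower (4) by $2g\cdot(y-x-g)>0$, although $xy$ is standard. So $y-x$ is bounded. In particular $u$ and $v$ have boundedly many distinct variables.

\textsc{Case A.} The monomials $u$ and $v$ differ in (1) or (2).

Let $\omega$ be the vector of these weights, compared lexicographically. If $d>K_1n^{k-1}$, then Lemma~\ref{lemma:mix}(a) gives $w,w'$ with
\[\omega(w)+\omega(w')\le\omega(u)+\omega(v)<2\omega(u).\]
One of them contradicts $(**)$. Hence $d\le K_1n^{k-1}$.

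\textsc{Case B.} The monomials $u$ and $v$ agree in (1) and (2).

Write $u=x_1\cdots x_d$ and $v=y_1\cdots y_d$ with $x_i$ and $y_i$ of the same type.

\textsc{Case B.1.} They differ in (3).

Split the pieces of all the vectors $y_i-x_i$ into zero-sum subfamilies of bounded size. Adding one subfamily to the corresponding factors of $u$ keeps the fiber and the types. The resulting changes in (3) add up to the change from $u$ to $v$, so one subfamily makes $u$ smaller. By $(**)$ it affects every factor, so $d$ is bounded.

\textsc{Case B.2.} They agree in (3).

The factors of each type have the same mean in $u$ and in $v$, so all the vectors $y_i-x_i$ are bounded. Split them into zero-sum subfamilies of bounded size. For one subfamily, the product of the $y_i$ is smaller than the product of the $x_i$. Again $(**)$ shows that $d$ is bounded.
\end{proof}

\section{Proof of the lower bounds}
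A set $F$ of walks is \emph{closed} if the monomials with all factors in $F$ form a union of fibers. Let $I_F$ be the toric ideal in the variables of $F$. A \emph{relation} on $F$ is a vector $\lambda\in\Z^F$ with $\sum\lambda_xx=0$, and its \emph{degree} is the sum of its positive entries.

\begin{lemma}\label{lemma:face}
Let $F$ be closed. If an affine function is nonnegative on $F$, then its zeros in $F$ form a closed set. The Markov degree of $I_{S,T}$ is at least that of $I_F$.
\end{lemma}
\begin{proof}
The sum of an affine function over the factors is constant on fibers, which gives the first claim. Setting the variables outside $F$ to zero maps $I_{S,T}$ onto $I_F$, which gives the second.
\end{proof}

In particular, the walks supported in a given subgraph form a closed set.

\begin{lemma}\label{lemma:six}
Let $F$ be the set of walks that use only the edges
\[12,\ 21,\ 34,\ 43,\ 56,\ 61,\ 62,\ 63,\ 64.\]
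Then $I_F$ has Markov degree at least $2n+1$.
\end{lemma}
\begin{proof}
A walk in $F$ reaches one of the two two-cycles after $i\in\{0,1,2\}$ steps and stays there. Given a relation, let $m_i$ be the sum of its entries on the walks that reach $\{1,2\}$ after $i$ steps, and define $m_i'$ likewise for $\{3,4\}$. The edges $61,62$ give $m_1+m_2=0$, and the edges $12,21$ give $nm_0+(n-1)m_1+(n-2)m_2=0$. The same holds with primes, and the edge $56$ gives $m_2+m_2'=0$. Hence
\[(m_0,m_1,m_2,m_0',m_1',m_2')=m_0\,(1,-n,n,-1,n,-n).\]
A relation with $m_0\ne0$ thus has degree at least $2n+1$. The exponent vectors of a binomial generating set span all relations, so it is enough to find one relation with $m_0\ne0$.

Let $X_i$ be the sum of the state graphs of the two words that reach $\{1,2\}$ after $i$ steps. With $C=e_{12}+e_{21}$,
\begin{gather*}
X_0=nC,\qquad X_1=e_{61}+e_{62}+(n-1)C,\\
X_2=2e_{56}+e_{61}+e_{62}+(n-2)C.
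\end{gather*}
So $X_0-nX_1+nX_2=2ne_{56}$. Subtracting the same identity for $\{3,4\}$ gives a relation with $m_0=2$.
\end{proof}

The next construction repeats such a multiplication along a chain of two-cycles. Let $r\ge3$ and $n\ge16$, and put $N=\lfloor(n-12)/2\rfloor\ge2$. The graph $H$ has the $2r+28$ vertices
\[1,1',\ldots,r,r',\quad a_1,a_2,a_3,\quad b_1,b_2,b_3,\quad p_0,\ldots,p_{10},\quad q_0,\ldots,q_{10}.\]
Its \emph{inner} edges are $jj'$ and $j'j$ for $j\in[r]$, together with the $r+1$ \emph{links}
\[1\to2\to\cdots\to r,\qquad r\to1,\qquad r\to2.\]
It also has the edges $a_hj$ and $jb_h$ for $h\in[3]$ and $j\in[r]$, the path $p_0\to\cdots\to p_{10}$, and the cycle $q_0\to\cdots\to q_{10}\to q_0$. The remaining edges are read from the first five columns of this table.
\[
\begin{array}{c|cccc|l}
\phi&a(\phi)&b(\phi)&t_\phi&\ell_\phi&\text{middle part}\\\hline
1&a_2&b_1&0&0&a_2\,j\,b_1\\
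2&a_2&b_2&1&1&a_2\,i\,j\,b_2\\
3&a_3&b_2&3&2&a_3\,j\,j'j\,b_2\\
4&a_3&b_3&6&0&a_3\,j\,b_3\\
5&a_1&b_3&7&1&a_1\,i\,j\,b_3\\
6&a_1&b_1&n-3-2N&2N&a_1\,j\,(j'j)^N\,b_1
\end{array}
\]
Note that $t_6\in\{9,10\}$. For each $\phi$ there is an \emph{entry} edge from $p_{t_\phi}$ to $a(\phi)$. For each $\phi\le5$ there is an \emph{exit} edge from $b(\phi)$ to $q_{t_\phi+\ell_\phi+4-n}$, with the index taken modulo $11$.

A walk of \emph{family} $\phi$ starts at $p_0$, takes entry $\phi$, and follows the middle part in row $\phi$, where $j\in[r]$ and $ij$ is a link. If $\phi=6$ it now has $n$ edges. If $\phi\le5$ it takes exit $\phi$ and follows the cycle until it has $n$ edges, which happens at $q_0$. Outside the middle part, all walks of a family agree.

\begin{lemma}\label{lemma:closed}
The union $F$ of the six families is closed.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lemma:face} repeatedly. Among the walks in $H$, those starting at $p_0$ maximize the out-degree of $p_0$. Among these, the walks ending at $q_0$ or $b_1$ maximize the total in-degree minus out-degree of the two vertices. So the walks from $p_0$ to $q_0$ or $b_1$ form a closed set.

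Such a walk uses one entry $\phi$ and at most one exit $\psi$. Put $\psi=6$ if it uses none, and let $\ell$ be its number of inner edges. Any function of $\psi$ is affine in the counts of the exit edges. We claim that $\ell\ge\ell_\psi$, and that equality implies $\phi=\psi$.

If $\psi=6$, then $\ell=n-3-t_\phi$ and the claim is clear. If $\psi\le5$, then the walk makes $n-4-t_\phi-\ell$ steps on the cycle and ends at $q_0$, so
\[t_\phi+\ell\equiv t_\psi+\ell_\psi\pmod{11}.\]
If $\ell\le\ell_\psi$, then $t_\phi$ therefore lies in $[t_\psi,t_\psi+\ell_\psi]$. These five intervals are $\{0\}$, $\{1,2\}$, $\{3,4,5\}$, $\{6\}$ and $\{7,8\}$, so $\phi=\psi$ and $\ell=\ell_\psi$. This proves the claim.

Restrict to the walks with $\ell=\ell_\psi$. Their inner edges consist of links and round trips $jj'j$, so the number of links is at least the remainder of $\ell_\psi$ modulo two. The walks with equality are exactly those of $F$.
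\end{proof}

\begin{lemma}\label{lemma:chain}
There is a nonzero relation on the union $F$ of the six families, and every nonzero relation has degree at least $N^{r-1}$.
\end{lemma}
\begin{proof}
Let $\lambda^\phi$ be the part of a vector $\lambda\in\Z^F$ on family $\phi$. It is indexed by links if $\phi\in\{2,5\}$, and by $[r]$ otherwise. Put $f=\lambda^2$, and let $f^+_j$ and $f^-_j$ be the sums of $f$ over the links leaving and entering $j$. The links and the edges $a_hj$ and $jb_h$ cancel in $\sum\lambda_xx$ exactly when
\[\lambda^5=-f,\qquad\lambda^6=-\lambda^1=f^+,\qquad\lambda^4=-\lambda^3=f^-.\]
The edges $jj'$ and $j'j$ cancel when $\lambda^3+N\lambda^6=0$, that is, when
\begin{equation}\label{eq:gain}
f_j^-=Nf_j^+\qquad\text{for all }j\in[r].
\end{equation}
Summing \eqref{eq:gain} over $j$ shows that $f$ has total zero, since $N\ge2$. Then each $\lambda^\phi$ has total zero, and the edges outside the middle parts cancel as well. The relations thus correspond to the integer solutions of \eqref{eq:gain}. There are $r$ equations in $r+1$ unknowns, so a nonzero solution exists.

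Let $g=f_{r1}+f_{r2}$. The equations for $j=r,r-1,\ldots,2$ give $f_j^-=N^{r+1-j}g$. If $g\ne0$, then $|\lambda^4_2|=|f_2^-|\ge N^{r-1}$. If $g=0$, then $f$ vanishes on the links entering $3,\ldots,r$, and $f_{12}=-f_{r2}=f_{r1}$. The equation $f_{r1}=Nf_{12}$ for $j=1$ then gives $f=0$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $S\ge6$, then $I_{S,T}$ has Markov degree at least $2T-1$. If $S\ge34$ and $T\ge17$, then it has Markov degree at least $\lfloor (T-13)/2\rfloor^{\lfloor S/2\rfloor-15}$.
\end{theorem}
\begin{proof}
The first bound follows from Lemmas~\ref{lemma:face} and~\ref{lemma:six}. The second follows from Lemmas~\ref{lemma:face}, \ref{lemma:closed} and~\ref{lemma:chain} with $r=\lfloor S/2\rfloor-14$.
\end{proof}

\begin{re}
For each fixed $T\ge17$, the second bound is exponential in $S$. All walks in its proof start at $p_0$ and have no loops, so it also holds for the versions of the model with initial parameters or self-loops that are studied in \cite{HMY} and \cite{TH}.
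\end{re}

\end{document}
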